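\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\otb}{\mathbin{\overline{\otimes}}}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{corol}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\newtheorem{ejem}[teor]{Example}
\theoremstyle{remark}
\newtheorem{obs}[teor]{Remark}

\begin{document}

\title[A short proof of the Clifford theorem]{A short proof of the Clifford theorem for tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

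\begin{abstract}
Galindo's Clifford theorem describes a simple module category over a strongly $G$-graded tensor category as induced from a stabilizer subgroup of $G$. We deduce it from three elementary lemmas, by letting $G$ act on submodule categories rather than on their equivalence classes. No rigidity, semisimplicity or finiteness is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Clifford's theorem \cite{Cl} says that a simple representation of a finite group is induced from any isotypic component of its restriction to a normal subgroup. Galindo \cite{G1} found an analogue for module categories over strongly graded tensor categories. The purpose of this note is to give a short proof of it.

We fix a field $k$. As in \cite{G1}, a \emph{tensor category} is a $k$-linear abelian monoidal category whose tensor product is bilinear and biexact, and such that $\End(1)=k$. Module categories are $k$-linear and abelian, with a bilinear and biexact action. Subcategories are full and closed under isomorphisms. We write $\A=\bigoplus_i\A_i$ if there are no nonzero morphisms between different $\A_i$, and each object of $\A$ is a finite direct sum of objects of the $\A_i$.

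\begin{defin}\label{sub}
A \emph{submodule category} of a module category $\M$ is a subcategory closed under finite direct sums, subquotients and the action. We call $\M$ \emph{simple} if it is nonzero and its only submodule categories are $0$ and $\M$. The \emph{sum} $\sum_i\N_i$ of a family of subcategories consists of the subquotients of finite direct sums of their objects.
\end{defin}

\begin{obs}
The term used in \cite{G1} is ``Serre subcategory''. Definition \ref{sub} records the sense it has in \cite[Section 4]{G1}, where the sum just defined is taken to be a Serre subcategory, both in the definitions and in the proof of the theorem. The term usually also includes closure under extensions. We treat that reading in Section \ref{sec ext}. Under it the final equivalence in Theorem \ref{main} can fail. We determine exactly when it holds, and prove all the other assertions.
\end{obs}

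Let $G$ be any group. A \emph{$G$-grading} of a tensor category is a decomposition $\C=\bigoplus_{g\in G}\C_g$ with $\C_g\otimes\C_h\subseteq\C_{gh}$. For $S\subseteq G$ we put $\C_S=\bigoplus_{g\in S}\C_g$.

\begin{defin}[{\cite[Definition 1.3]{G1}}]
The category $\C$ is \emph{strongly graded} if, for all $g,h\in G$, each object of $\C_{gh}$ is isomorphic to a finite direct sum of objects $V\otimes W$ with $V\in\C_g$ and $W\in\C_h$.
\end{defin}

This holds, in particular, when every $\C_g$ contains an invertible object.

Let $\M$ be a $\C$-module category. For a $\C_e$-submodule category $\N\subseteq\M$, let $\C_g\otb\N$ consist of the subquotients of the objects $V\otimes N$ with $V\in\C_g$ and $N\in\N$. Let $\Omega_{\C_e}(\M)$ be the set of simple $\C_e$-submodule categories of $\M$, taken up to equivalence of $\C_e$-module categories. If $\C$ is strongly graded, this is a $G$-set under
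\begin{equation}\label{action}
g\cdot[\N]=[\C_g\boxtimes_{\C_e}\N],
\end{equation}
where $\boxtimes$ is Tambara's tensor product; see Corollary \ref{G-set}. We call an action transitive if any two points lie in the same orbit.

The result to be proved is the following.

\begin{teor}[{\cite[Theorem 1.5]{G1}}]\label{main}
Suppose that $\C$ is a strongly $G$-graded tensor category and that $\M$ is a simple $\C$-module category.
\begin{enumerate}
\item The group $G$ acts transitively on $\Omega_{\C_e}(\M)$.
\item Given a simple $\C_e$-submodule category $\N\subseteq\M$, let $H$ be the stabilizer of $[\N]$ and put
\[
\M_\N=\sum_{h\in H}\C_h\otb\N .
\]
The $\C_H$-module category $\M_\N$ is simple, and there is an equivalence of $\C$-module categories $\C\boxtimes_{\C_H}\M_\N\cong\M$.
\end{enumerate}
\end{teor}

To our knowledge, the only earlier proof in this generality is the one in \cite{G1}. It goes through the associativity of $\boxtimes$, the construction of an abelian structure on induced categories, a structure theorem for module categories graded by a $G$-set, and the bimodule equivalences $\C_g\boxtimes_{\C_e}\C_h\cong\C_{gh}$. Versions for faithfully graded fusion categories were proved by Galindo \cite{G2} and by Meir and Musicantov \cite[Proposition 10]{MM}. They rest on complete reducibility and on Ostrik's theorem \cite{O} describing module categories by algebras, and neither tool is available here.

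Our proof uses none of these results. The translate $g\N$ of a submodule category is defined by a condition on objects, so that $g(h\N)=(gh)\N$ is an equality of subcategories. The distinct translates of a simple $\N$ meet in zero, and this alone makes their sum direct. The theorem then reduces to a statement about subsets of one orbit. The product $\boxtimes$ requires a single computation, with an explicit quasi-inverse.

The ideas have classical models. Lemma \ref{direct} is the argument of Goursat's lemma. The quasi-inverse in Lemma \ref{induction} imitates the map $x\mapsto\sum v_i\otimes w_ix$, where $\sum v_iw_i=1$, familiar from Dade's theorem on strongly graded rings \cite[Theorem 2.8]{Da}. Permuting the summands is Clifford's method. For fusion categories it appears in \cite[Proposition 5.1]{GN}, \cite[Section 4]{G2} and \cite{MM}.

Section \ref{sec prelim} contains the lemma on direct sums and the definition of $\boxtimes$. Section \ref{sec strong} deals with translates and induction, and Section \ref{sec cliff} proves Theorem \ref{main}. Section \ref{sec ext}, which is not needed for that proof, concerns closure under extensions.

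\section{Preliminaries}\label{sec prelim}

From now on we write $XY$ for $X\otimes Y$. As usual, associativity and unit constraints are omitted from the notation.

\subsection{Sums of subcategories}

\begin{lem}\label{direct}
Let $\A_i$ be subcategories of an abelian category, each closed under finite direct sums and subquotients. If $\A_i\cap\A_j=0$ for all $i\neq j$, then $\sum_i\A_i=\bigoplus_i\A_i$.
\end{lem}

\begin{proof}
A morphism from an object of $\A_i$ to an object of $\A_j$ has its image in $\A_i\cap\A_j$, so it vanishes if $i\ne j$. It remains to see that $\A_1\oplus\dots\oplus\A_n$ is closed under subobjects and quotients, for any finite subfamily.

Let $n=2$ and $Y\subseteq A_1\oplus A_2$ with $A_i\in\A_i$. Put $Y_i=Y\cap A_i$. The object $Y/(Y_1\oplus Y_2)$ is a quotient of $Y/Y_1\subseteq A_2$ and of $Y/Y_2\subseteq A_1$, so it is zero. Hence $Y=Y_1\oplus Y_2$, with quotient $A_1/Y_1\oplus A_2/Y_2$. The general case follows by induction: since $\A_n$ is closed under direct summands, $(\A_1\oplus\dots\oplus\A_{n-1})\cap\A_n=0$.
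\end{proof}

\subsection{Tensor product of module categories}\label{tambara}

We recall the definition from \cite{T}, which is the one used in \cite{G1}. Let $\cP$ be a right and $\cL$ a left module category over a tensor category $\D$. The objects of the $k$-linear category $\cP\boxtimes_\D\cL$ are finite direct sums of symbols $[Y,L]$, with $Y\in\cP$ and $L\in\cL$. Its morphisms are generated by symbols $[f,u]$, for morphisms $f$ of $\cP$ and $u$ of $\cL$, and by isomorphisms
\[
\beta_{Y,D,L}:[YD,L]\to[Y,DL],\qquad D\in\D,
\]
together with their inverses. The relations say that $[-,-]$ is a bilinear functor, that $\beta$ is natural in its three variables, and that
\begin{equation}\label{coh}
\beta_{Y,DE,L}=\beta_{Y,D,EL}\circ\beta_{YD,E,L}.
\end{equation}
If $\cP=\bigoplus_i\cP_i$ as a right module category, then $\cP\boxtimes_\D\cL=\bigoplus_i\cP_i\boxtimes_\D\cL$, since the generators and relations respect the decompositions $[Y,L]=\bigoplus_i[Y_i,L]$.

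If $\D$ is a tensor subcategory of $\C$, then $\C$ acts on $\C\boxtimes_\D\cL$ by $Z[Y,L]=[ZY,L]$. If moreover $\cL$ is a $\D$-submodule category of a $\C$-module category $\M$, we have the $\C$-module functor
\[
\mu:\C\boxtimes_\D\cL\to\M,\qquad [Y,L]\mapsto YL.
\]
It sends $[f,u]$ to $f\otimes u$, and $\beta$ to the associativity constraint, which in our notation is the identity.

\section{Strongly graded tensor categories}\label{sec strong}

In this section $\C$ is strongly $G$-graded and $\M$ is any $\C$-module category.

Since $\End(1)=k$, the object $1$ is indecomposable. It is therefore homogeneous, and its degree is $e$ because $1\otimes1\cong1$. Write it as a direct sum of products of objects of $\C_g$ and $\C_{g^{-1}}$. As observed in the proof of \cite[Lemma 3.1]{G1}, only one summand can be nonzero. So for each $g\in G$ there is an isomorphism
\begin{equation}\label{unit}
\varepsilon_g:V_gW_g\xrightarrow{\ \sim\ }1,\qquad V_g\in\C_g,\quad W_g\in\C_{g^{-1}}.
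\end{equation}
This is all that we shall use of the strong grading.

\subsection{Translates of a submodule category}

For a $\C_e$-submodule category $\N\subseteq\M$ and $g\in G$, define
\begin{equation}\label{translate}
g\N=\{X\in\M : WX\in\N\text{ for all }W\in\C_{g^{-1}}\}.
\end{equation}
This is again a $\C_e$-submodule category, because the action is exact and $\C_{g^{-1}}\otimes\C_e\subseteq\C_{g^{-1}}$.

\begin{lem}\label{acts}
Up to isomorphism, the objects of $g\N$ are the products $VN$ with $V\in\C_g$ and $N\in\N$. In particular $g\N=\C_g\otb\N$. The rule $(g,\N)\mapsto g\N$ is an inclusion-preserving action of $G$ on the $\C_e$-submodule categories of $\M$.
\end{lem}

\begin{proof}
Each such $VN$ lies in $g\N$, since $WV\in\C_e$ for $W\in\C_{g^{-1}}$. Conversely, if $X\in g\N$ then $X\cong V_g(W_gX)$ and $W_gX\in\N$. This description gives $e\N=\N$ and $g(h\N)\subseteq(gh)\N$. The opposite inclusion follows from \eqref{translate}, since $\C_{h^{-1}}\otimes\C_{g^{-1}}\subseteq\C_{(gh)^{-1}}$. Inclusions are plainly preserved.
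\end{proof}

It follows that $G$ permutes the simple $\C_e$-submodule categories, as these are the minimal nonzero ones. It also follows that, for a subgroup $H$, the $\C_H$-submodule categories are the $\C_e$-submodule categories fixed by $H$.

\subsection{Induction}

\begin{lem}\label{induction}
Let $H$ be a subgroup of $G$ and let $\cL\subseteq\M$ be a $\C_H$-submodule category. For each $g\in G$, the functor $\mu$ restricts to an equivalence $\C_{gH}\boxtimes_{\C_H}\cL\to g\cL$.
\end{lem}

\begin{proof}
The values lie in $g\cL$ because $(gh)\cL=g\cL$ for $h\in H$. Drop the index $g$ in \eqref{unit} and define
\[
\nu:g\cL\to\C_{gH}\boxtimes_{\C_H}\cL,\qquad \nu(X)=[V,WX].
\]
Then $\mu\nu(X)=VWX\cong X$, naturally in $X$. For $Y\in\C_{gH}$ we have $WY\in\C_H$, so there is an isomorphism
\[
\theta_{Y,L}:\ \nu\mu[Y,L]=[V,WYL]\xrightarrow{\ \beta_{V,WY,L}^{-1}\ }[VWY,L]\xrightarrow{\ [\varepsilon\otimes\id,\,\id]\ }[Y,L].
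\]
It suffices to check that $\theta$ is natural with respect to the generating morphisms. For $[f,u]$ this holds because both arrows are natural in $Y$ and $L$. For $\beta_{Y,D,L}$, which $\nu\mu$ sends to the identity, the naturality of $\beta$ and then \eqref{coh} give
\begin{align*}
\beta_{Y,D,L}\circ\theta_{YD,L}
&=[\varepsilon\otimes\id,\id]\circ\beta_{VWY,D,L}\circ\beta_{V,WYD,L}^{-1}\\
&=[\varepsilon\otimes\id,\id]\circ\beta_{V,WY,DL}^{-1}=\theta_{Y,DL}.\qedhere
\end{align*}
\end{proof}

\begin{corol}\label{G-set}
Formula \eqref{action} defines an action of $G$ on $\Omega_{\C_e}(\M)$, and $g\cdot[\N]=[g\N]$.
\end{corol}

\begin{proof}
The class of $\C_g\boxtimes_{\C_e}\N$ depends only on the class of $\N$. It equals $[g\N]$ by Lemma \ref{induction} with $H=\{e\}$, since $\mu$ is a module functor. Now apply Lemma \ref{acts}.
\end{proof}

\section{Clifford theory}\label{sec cliff}

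\begin{proof}[Proof of Theorem \ref{main}]
If $\Omega_{\C_e}(\M)$ is empty there is nothing to prove. Let $\N$ be a simple $\C_e$-submodule category, and let $O=\{g\N:g\in G\}$ be its orbit, a set of subcategories of $\M$. The members of $O$ are simple, so distinct members meet in zero. By Lemma \ref{direct}, each subset $I\subseteq O$ gives a $\C_e$-submodule category
\[
\M_I=\sum_{\cP\in I}\cP=\bigoplus_{\cP\in I}\cP ,
\]
and $g\M_I=\M_{gI}$ by Lemma \ref{acts}. Thus $\M_O$ is a nonzero $\C$-submodule category, and so $\M=\M_O$.

A $\C_e$-submodule category $\cL\subseteq\M$ is closed under direct summands. Hence $\cL=\bigoplus_{\cP\in O}(\cL\cap\cP)$, and each $\cL\cap\cP$ is $0$ or $\cP$. Therefore \emph{$I\mapsto\M_I$ is a $G$-equivariant isomorphism from the poset of subsets of $O$ to the poset of $\C_e$-submodule categories of $\M$.}

\smallskip
(1) The simple $\C_e$-submodule categories correspond to the one-point subsets, so they are the $g\N$. By Corollary \ref{G-set}, the action on $\Omega_{\C_e}(\M)$ is transitive.

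\smallskip
(2) We have $\M_\N=\M_I$ for the $H$-orbit $I=\{h\N:h\in H\}$. The $H$-stable subsets of $I$ are $\emptyset$ and $I$, so $\M_\N$ is a simple $\C_H$-module category.

Let $\Sigma$ be a set of representatives for $G/H$. An element of $G$ that fixes $\N$ also fixes $[\N]$, so it lies in $H$. Hence the sets $gI$, $g\in\Sigma$, partition $O$, and $\M=\bigoplus_{g\in\Sigma}g\M_\N$. By Lemma \ref{induction}, the $\C$-module functor
\[
\mu:\ \C\boxtimes_{\C_H}\M_\N=\bigoplus_{g\in\Sigma}\C_{gH}\boxtimes_{\C_H}\M_\N\longrightarrow\bigoplus_{g\in\Sigma}g\M_\N=\M
\]
is a direct sum of equivalences, so it is an equivalence. In particular its source is abelian, with a biexact action of $\C$.
\end{proof}

\begin{obs}
The proof of (2) works for any subgroup containing $K=\{g\in G:g\N=\N\}$. For $K$ itself it gives $\M\cong\C\boxtimes_{\C_K}\N$, the form obtained for fusion categories in \cite[Section 4]{G2} and \cite[Proposition 10]{MM}.
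\end{obs}

\section{Submodule categories closed under extensions}\label{sec ext}

\emph{In this section submodule categories are also required to be closed under extensions, and the sum of a family is the smallest such submodule category containing it.} Simplicity, $\Omega_{\C_e}(\M)$, $H$ and $\M_\N$ are understood accordingly. Section \ref{sec strong} still applies, since by \eqref{translate} the category $g\N$ is closed under extensions whenever $\N$ is.

\begin{obs}
The new requirement changes nothing if $\M$ is semisimple. It also changes nothing if $\C$ is a finite tensor category and $\M$ is exact in the sense of \cite{EO}, that is, $PZ$ is projective for all $Z\in\M$ and all projective $P\in\C$. Indeed, choose an epimorphism $P\to1$ with $P\in\C_e$ projective. Given an exact sequence $0\to X\to E\to Z\to0$, the epimorphism $PZ\to Z$ lifts to $E$. So $E$ is a quotient of $X\oplus PZ$.
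\end{obs}

In general, however, the equivalence in Theorem \ref{main} is false under this reading.

\begin{ejem}
Let $\Gamma$ be the symmetry group of a square with vertices $\mathbb Z/4$, and let $A$ be the subgroup of index two that preserves each of the diagonals $\{0,2\}$ and $\{1,3\}$. The category $\C$ of finite-dimensional $\Gamma$-graded vector spaces is strongly graded by $G=\Gamma/A$, and $\C_e$ consists of the $A$-graded spaces.

Let $R$ be the path algebra of the quiver with vertices $\mathbb Z/4$ and arrows $i\to i\pm1$, modulo the paths of length two. Let $\M$ be the category of finite-dimensional $R$-modules. The group $\Gamma$ acts on $R$ by automorphisms, and twisting modules makes $\M$ a $\C$-module category, in which $\gamma\in\Gamma$ sends the simple module $S_i$ to $S_{\gamma(i)}$.

A subcategory of $\M$ closed under subquotients and extensions is determined by the $S_i$ it contains. So $\M$ is simple, and its simple $\C_e$-submodule categories are $\N=\langle S_0,S_2\rangle$ and $\N'=\langle S_1,S_3\rangle$. They are not equivalent, because the reflection $i\mapsto-i$ belongs to $A$, fixes $S_0$ and $S_2$, and exchanges $S_1$ and $S_3$. Thus $H$ is trivial and $\M_\N=\N$. No arrow joins two vertices of the same diagonal, so $\C\boxtimes_{\C_e}\N\cong\N\oplus\N'$ is semisimple. But $\M$ is not semisimple.
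\end{ejem}

Extensions between different translates of $\M_\N$ are the only obstruction.

\begin{prop}
Assume the hypotheses of Theorem \ref{main}, with the conventions of this section.
\begin{enumerate}
\item The action on $\Omega_{\C_e}(\M)$ is transitive, and $\M_\N$ is a simple $\C_H$-module category.
\item The functor $\mu$ is an equivalence from $\C\boxtimes_{\C_H}\M_\N$ onto the subcategory $\M'=\bigoplus_{g\in\Sigma}g\M_\N$ of $\M$.
\item The $\C$-module categories $\M$ and $\C\boxtimes_{\C_H}\M_\N$ are equivalent if and only if $\M'$ is closed under extensions in $\M$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $O$ be the orbit of $\N$. For $I\subseteq O$, the sum $\M_I$ now consists of the objects having a finite filtration whose factors lie in members of $I$. By exactness we still have $g\M_I=\M_{gI}$, and hence $\M=\M_O$. Moreover, \emph{a nonzero $\C_e$-submodule category $\cL\subseteq\M_I$ contains a member of $I$.} Indeed, the first nonzero step in the filtration of a nonzero object of $\cL$ lies in $\cL\cap\cP$ for some $\cP\in I$, and $\cP$ is simple.

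(1) Taking $I=O$, we see that every simple $\C_e$-submodule category belongs to $O$. A nonzero $\C_H$-submodule category of $\M_\N$ contains one $h\N$ with $h\in H$, hence all of them, so it equals $\M_\N$.

(2) If $\M_I\cap\M_J\neq0$, it contains some $\cP\in I$. In turn $\cP\subseteq\M_J$ contains a member of $J$, so $\cP\in I\cap J$. The partition of $O$ found in Section \ref{sec cliff} therefore shows that the categories $g\M_\N$, $g\in\Sigma$, meet pairwise in zero. Now apply Lemmas \ref{direct} and \ref{induction}.

(3) If $\M'$ is closed under extensions, it is a nonzero $\C$-submodule category, so $\M'=\M$. For the converse, define an \emph{isotypic component} to be the sum of all the simple $\C_e$-submodule categories in one equivalence class. The isotypic components of $\M$ are the $g\M_\N$. Those of $\M'$ are the same, since a simple $\C_e$-submodule category of $\M'$ lies in one summand $g\M_\N$, and that summand is closed under extensions in $\M$. Thus $\M'$ is the direct sum of its isotypic components. If $\M\cong\M'$ as module categories, then $\M$ has the same property, which means that $\M=\M'$.
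\end{proof}

\end{document}
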